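\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Scat}{\mathcal{S}(n,d)}
\newcommand{\ScatD}{\dot{\mathcal{S}}(n,d)}
\newcommand{\SD}{\dot{\mathbf{S}}(n,d)}
\newcommand{\KQ}{K_0^{\Q(q)}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\NH}{\mathrm{NH}}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of the diagrammatic categorification of the $q$-Schur algebra}
\author{Claude}
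\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mackaay, Sto\v{s}i\'c and Vaz that the
2-category $\Scat$ categorifies the $q$-Schur algebra, for all $n$ and $d$.
Surjectivity comes from an ordering of signed sequences. Injectivity comes from
a 2-representation on finite-dimensional vector spaces, whose relations are
checked with the residue theorem. The proof uses no Soergel bimodules, no flag
varieties and no earlier categorification theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Schur algebra $S(n,d)$ is the algebra of operators on
$(\Q^n)^{\otimes d}$ generated by $\mathfrak{gl}_n$. Its $q$-analogue $\SD$ has
the same dimension. It can be obtained from idempotented quantum
$\mathfrak{gl}_n$ by killing the weights which do not occur in the tensor power.

Mackaay, Sto\v{s}i\'c and Vaz~\cite{MSV} carried out this construction one
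categorical level higher. They killed the same weights in a
$\mathfrak{gl}_n$-version of Khovanov and Lauda's 2-category~\cite{KL3}, and
obtained a 2-category $\Scat$. Their main result, Theorem~7.11 in~\cite{MSV},
says that the natural homomorphism
$$\gamma_S\colon\SD\to\KQ(\ScatD)$$
to the Grothendieck algebra of the Karoubi envelope is an isomorphism. Our
purpose is to give an elementary proof of this theorem.

\medskip

Let us describe what the existing arguments require. In~\cite{MSV},
surjectivity is deduced from Khovanov and Lauda's Theorem~1.1 in~\cite{KL3},
which rests on the theory of simple modules over the rings $R(\nu)$
of~\cite{KL1}. For injectivity, Elias and Khovanov's diagrammatic Soergel
category~\cite{EK} is embedded into $\Scat$. The cases $d=n$, $d<n$ and $d>n$
are then treated in turn.

The shortest alternative we know can be assembled from Webster's
paper~\cite{W1}. He observes that a locally full and essentially surjective
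2-functor is surjective on Grothendieck groups, and he computes the
Grothendieck group of Khovanov and Lauda's flag 2-category using parity
sheaves. This route still needs Theorem~1.1 of~\cite{KL3} and the
2-representation on the cohomology of flag varieties. For injectivity one could
instead invoke the categorification of irreducible modules by cyclotomic
quotients~\cite{KK,W3}.

\medskip

Our proof needs none of these results. It has two steps.
\begin{itemize}
\item We order the signed sequences so that, modulo lower sequences, every
endomorphism is made of nilHecke diagrams and bubbles. A product of divided
powers then has at most one new indecomposable summand. This gives
surjectivity.
\item We let the diagrams act on vector spaces spanned by paths of ordered
partitions of $\{1,\dots,d\}$. Counting paths recovers the classical action on
$(\Q^n)^{\otimes d}$. So there are at least $\dim S(n,d)$ indecomposable
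1-morphisms up to shift, which gives injectivity.
\end{itemize}
Beyond what is needed to define $\gamma_S$, we quote three facts: the dimension
of the Schur algebras, the structure of the nilHecke algebra, and the fact that
diagrams can be straightened to minimal ones. The embedding of the Soergel
category, which is a separate result of~\cite{MSV}, is neither used nor
reproved.

Both steps have precedents. Induction on the length of a sequence and
triangularity with respect to divided powers are used in Section~3.8
of~\cite{KL3} and Section~3.2 of~\cite{KL1}. Our order is the one behind the
extremal words of Kleshchev~\cite{Kl}, which build on work of Grojnowski and
Vazirani~\cite{GV}. There it is applied to characters of simple modules. We
apply it directly to diagrams, with both orientations at once. Our
2-representation is modeled on the equivariant one of~\cite{KL3,MSV}, with the
equivariant parameters set equal to distinct numbers. Separating parameters in
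this way is familiar from the work of Rose and Wedrich~\cite{RoW}, Robert and
Wagner~\cite{RW} and Webster~\cite{W2}. We treat bubbles by generating
functions, as Brundan, Savage and Webster do in~\cite{BSW}.

\medskip

The paper is organized as follows.
\begin{itemize}
\item Sections~\ref{sec:schur} and~\ref{sec:scat} contain the definitions and
the quoted facts.
\item In Section~\ref{sec:rep} we construct the 2-representation and check all
its relations.
\item In Section~\ref{sec:hom} we describe endomorphisms modulo lower
sequences.
\item In Section~\ref{sec:groth} we prove the theorem, together with its
integral form.
\end{itemize}

\section{The $q$-Schur algebra}\label{sec:schur}

Fix $n\geq2$ and $d\geq1$, and put $I=\{1,\dots,n-1\}$. For $i\in I$ and
$\lambda\in\Z^n$, write $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and
$\lb_i=\lambda_i-\lambda_{i+1}$. Let $\Lambda(n,d)$ be the set of
$\lambda\in\Z_{\geq0}^n$ whose entries add up to $d$.

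The $\Q(q)$-algebra $\SD$ is the quotient of $\dot{\mathbf U}(\mathfrak{gl}_n)$
by the ideal generated by the $1_\lambda$ with $\lambda\notin\Lambda(n,d)$. It
is spanned by the products
$$E_\ii1_\lambda=E_{s_1}\cdots E_{s_m}1_\lambda,$$
where $\ii=(s_1,\dots,s_m)$ is a \emph{signed sequence}, that is, each $s_k$ is
of the form $\pm i$ with $i\in I$. Doty and Giaquinto~\cite{DG} showed that
$\SD$ is the $q$-Schur algebra.

At $q=1$, the same products act on $(\Q^n)^{\otimes d}$. Here $E_{+i}$ and
$E_{-i}$ are the Chevalley generators, and $1_\lambda$ is the projection onto
a weight space. These operators span $S(n,d)$. We need only the standard
dimension formula (see~\cite{DG,Gr})
\begin{equation}\label{eq:dim}
\dim_{\Q(q)}\SD=\dim_\Q S(n,d)=\binom{n^2+d-1}{d}.
\end{equation}

\section{The 2-category $\Scat$}\label{sec:scat}

\subsection{Generators and relations}
We restate Definitions~3.1 and~3.2 of~\cite{MSV} in formulas, with the same
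signs.

The objects of $\mathcal U(\mathfrak{gl}_n)$ are the weights $\lambda\in\Z^n$.
The 1-morphisms are finite direct sums of shifts $\E_\ii1_\lambda\{t\}$. We draw
$\E_{+i}$ as an upward strand of color $i$, and $\E_{-i}$ as a downward one.
The weight changes by $\pm\alpha_i$ when we pass $\E_{\pm i}$ from right to
left. The 2-morphisms are $\Q$-linear combinations of diagrams, read from
bottom to top. They are generated by the dot $X$ of degree $2$, the upward
crossing $\psi\colon\E_{+i}\E_{+j}\to\E_{+j}\E_{+i}$ of degree
$-(\alpha_i,\alpha_j)$, and the cups and caps
\begin{align*}
\eta&\colon1_\lambda\to\E_{-i}\E_{+i}1_\lambda, &
\epsilon&\colon\E_{+i}\E_{-i}1_\lambda\to1_\lambda
&&\text{(pointing right)},\\
\eta'&\colon1_\lambda\to\E_{+i}\E_{-i}1_\lambda, &
\epsilon'&\colon\E_{-i}\E_{+i}1_\lambda\to1_\lambda
&&\text{(pointing left)}.
\end{align*}
The degree of $\eta$ and $\epsilon'$ is $1+\lb_i$, and that of $\eta'$ and
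$\epsilon$ is $1-\lb_i$.

We write $X_k$ for a dot on the $k$th strand from the left, and $\psi_k$ for a
crossing of the strands $k$ and $k+1$. Horizontal composition is denoted by
$\otimes$. The sideways crossings are
\begin{align*}
\sigma&=(1\otimes1\otimes\epsilon)\,\psi_2\,(\eta\otimes1\otimes1)
\colon\E_{+i}\E_{-j}\to\E_{-j}\E_{+i},\\
\sigma'&=(\epsilon'\otimes1\otimes1)\,\psi_2\,(1\otimes1\otimes\eta')
\colon\E_{-j}\E_{+i}\to\E_{+i}\E_{-j}.
\end{align*}
The clockwise and counter-clockwise bubbles of color $i$ with $k\geq0$ dots are
$B^+_k=\epsilon X_1^k\eta'$ and $B^-_k=\epsilon'X_1^k\eta$. In a region of
weight $\lambda$, the degree of $B^\pm_k$ is $2(k+1\mp\lb_i)$. The relations
are the following.

\begin{enumerate}
\item[(R1)] The four zigzags are identities. The two rotations of an upward dot
through $180^\circ$ agree, and so do the two rotations of $\psi$. These
rotations define the downward dot and crossing.

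\item[(R2)] On $\E_{+i}\E_{+j}$ we have
$\psi X_1-X_2\psi=X_1\psi-\psi X_2=\delta_{ij}$ and
$$\psi^2=\begin{cases}0&\text{if }i=j,\\
(i-j)(X_1-X_2)&\text{if }|i-j|=1,\\ 1&\text{otherwise.}\end{cases}$$
On $\E_{+i}\E_{+j}\E_{+k}$, the difference
$\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2$ equals $i-j$ if $i=k$ and $|i-j|=1$,
and is zero otherwise.

\item[(R3)] Bubbles of negative degree are zero. The degree zero bubbles are
$$B^+_{\lb_i-1}=(-1)^{\lambda_{i+1}},\qquad
B^-_{-\lb_i-1}=(-1)^{\lambda_{i+1}-1}.$$
The \emph{fake bubbles} $B^\pm_k$, for $k<0$, are defined by these same rules
and the equation
$$\Bigl(\sum_{k\in\Z}B^+_ku^{-k-1}\Bigr)
\Bigl(\sum_{k\in\Z}B^-_ku^{-k-1}\Bigr)=-1.$$

\item[(R4)] The right and left curls on $\E_{+i}$ satisfy
\begin{align*}
(1\otimes\epsilon)\,\psi_1\,(1\otimes\eta')&=-\sum_{r\geq0}X^r\otimes B^+_{-r-1},\\
(\epsilon'\otimes1)\,\psi_2\,(\eta\otimes1)&=\sum_{r\geq0}B^-_{-r-1}\otimes X^r.
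\end{align*}

\item[(R5)] On $\E_{+i}\E_{-j}$ and $\E_{-j}\E_{+i}$ respectively,
\begin{align*}
\sigma'\sigma&=1+\delta_{ij}\sum_{r,r'\geq0}
X_1^{r'}\,\eta'\,B^-_{-r-r'-2}\,\epsilon\,X_1^{r},\\
\sigma\sigma'&=1+\delta_{ij}\sum_{r,r'\geq0}
X_1^{r'}\,\eta\,B^+_{-r-r'-2}\,\epsilon'\,X_1^{r}.
\end{align*}
\end{enumerate}
The sums in (R4) and (R5) are finite by (R3).

\begin{defn}
The 2-category $\Scat$ is the quotient of $\mathcal U(\mathfrak{gl}_n)$ by all
diagrams with a region whose weight lies outside $\Lambda(n,d)$. Its Karoubi
envelope is $\ScatD$.
\end{defn}

We write $\HOM$ and $\END$ for the graded spaces of 2-morphisms of all degrees,
and $\End$ for the degree zero part of $\END$. The split Grothendieck group
$K_0(\ScatD)$ is a $\Z[q,q^{-1}]$-algebra, where $q$ acts by the shift. We put
$\KQ=K_0\otimes_{\Z[q,q^{-1}]}\Q(q)$. The relations of the quantum group lift
to isomorphisms of 1-morphisms (Propositions~3.24--3.26 in~\cite{KL3}), so
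there is a homomorphism
$$\gamma_S\colon\SD\to\KQ(\ScatD),\qquad
E_\ii1_\lambda\mapsto[\E_\ii1_\lambda].$$

\subsection{Divided powers}\label{sec:nh}
Dots and crossings give an action of the nilHecke algebra $\NH_m$ on
$\E_{\pm i}^m1_\lambda$. This algebra is a graded matrix algebra of size $m!$
over the ring $\mathrm{Sym}_m$ of symmetric polynomials in $m$ variables of
degree $2$ (see Section~2.2 in~\cite{KL1} and Section~3 in~\cite{L1}). It
contains an idempotent $e_m$ of degree zero such that
\begin{equation}\label{eq:nh}
e_m\NH_me_m\cong\mathrm{Sym}_m,\qquad
\E_{\pm i}^m1_\lambda\cong\bigl(\E_{\pm i}^{(m)}1_\lambda\bigr)^{\oplus[m]!}.
\end{equation}
Here $\E_{\pm i}^{(m)}1_\lambda$ is a suitable shift of the image of $e_m$, and
$[m]!$ is the quantum factorial.

\subsection{Minimal diagrams}
A diagram is \emph{minimal} if it has no dots, no closed components and no
self-crossings, and any two of its strands cross at most once. A
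\emph{pairing} for $(\ii,\jj)$ is a matching of the boundary points which is
compatible with their colors and orientations. Let $\Pi$ be the polynomial ring
with one generator of degree $2k$ for each $i\in I$ and $k\geq1$. It maps to
$\END(1_\lambda)$ by sending that generator to the bubble of color $i$ and
degree $2k$, taken clockwise if $\lb_i\geq0$ and counter-clockwise otherwise.

\begin{prop}[Khovanov--Lauda, Proposition~3.11 in~\cite{KL3}]\label{prop:span}
For each pairing for $(\ii,\jj)$, choose any minimal diagram which realizes it,
and choose a point on each strand, away from the crossings. Then
$\HOM(\E_\ii1_\lambda,\E_\jj1_\lambda)$ is spanned by the chosen diagrams, with
any number of dots at the chosen points and with a monomial of $\Pi$ on the far
right.
\end{prop}

This is the usual straightening of diagrams by induction on the number of
crossings. We do not use the much deeper statement that these elements are
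linearly independent in $\mathcal U(\mathfrak{sl}_n)$. The conventions
of~\cite{KL3} and~\cite{MSV} differ by rescaling the generators by nonzero
scalars~\cite{L2}. So the results quoted from~\cite{KL3} hold in
$\mathcal U(\mathfrak{gl}_n)$, and hence in its quotient $\Scat$.

By Proposition~\ref{prop:span}, every $\HOM$-space is finite-dimensional in
each degree and zero in sufficiently negative degrees. The first property makes
the hom-categories of $\ScatD$ Krull--Schmidt. The second shows that a nonzero
1-morphism is not isomorphic to a nontrivial shift of itself. Therefore
$K_0(\ScatD)$ is a free $\Z[q,q^{-1}]$-module, with a basis given by the
indecomposable 1-morphisms up to isomorphism and shift.

\section{A 2-representation of $\Scat$}\label{sec:rep}

\subsection{States and paths}
A \emph{state} of weight $\lambda$ is a decomposition
$A=(A_1,\dots,A_n)$ of $\{1,\dots,d\}\subset\Q$ into disjoint subsets with
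$|A_k|=\lambda_k$. States of weight $\lambda$ exist only for
$\lambda\in\Lambda(n,d)$.

A \emph{path} for $\E_\ii1_\lambda$ puts a state of the appropriate weight in
each region, subject to the following rule. On passing $\E_{+i}$ from right to
left, one element moves from $A_{i+1}$ to $A_i$. On passing $\E_{-i}$, one
element moves from $A_i$ to $A_{i+1}$. We call that element the \emph{value} of
the strand. A path is determined by its rightmost state and its values. We
write it as $[x_1,\dots,x_m]$, listing the values from left to right.

Moves of different elements are independent. So, for $x\neq y$, the sequence
$[x,y]$ is a path for $\E_s\E_{s'}$ if and only if $[y,x]$ is a path for
$\E_{s'}\E_s$, and the two have the same outer states. A path $[x,x]$ can occur
for $\E_{+i}\E_{+j}$ only if $j=i+1$, and for $\E_{\pm i}\E_{\mp j}$ only if
$j=i$.

To a strand of color $i$ and value $x$, next to a region with state $A$, we
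attach the nonzero number
\begin{equation}\label{eq:w}
w(x)=\frac{\prod_{b\in A_{i+1}\setminus\{x\}}(b-x)}
{\prod_{a\in A_i\setminus\{x\}}(x-a)}.
\end{equation}
The states on the two sides of the strand give the same number.

\subsection{Definition of $\F$}
Let $\F(\E_\ii1_\lambda\{t\})$ be the $\Q$-vector space with the paths as a
basis. It does not depend on $t$. It is the direct sum of the subspaces
$\F(\E_\ii1_\lambda)_{A',A}$ spanned by the paths with leftmost state $A'$ and
rightmost state $A$. Composition of 1-morphisms corresponds to concatenation of
paths, that is, to multiplication of these matrices of vector spaces.

A dot multiplies a path by the value of its strand. For cups and caps with
outer state $A$, we put
\begin{equation}\label{eq:cups}
\begin{aligned}
\eta[\,]&=\sum_{b\in A_{i+1}}[b,b], &\qquad
\epsilon[x,y]&=\delta_{xy}\,[\,],\\
\eta'[\,]&=\sum_{a\in A_i}w(a)\,[a,a], &
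\epsilon'[x,y]&=\delta_{xy}\,w(x)^{-1}[\,].
\end{aligned}
\end{equation}
For the crossing on $\E_{+i}\E_{+j}$, we put $\psi[x,x]=0$ and, for $x\neq y$,
\begin{equation}\label{eq:psi}
\psi[x,y]=\rho_{ij}(x,y)\,[y,x]+\frac{\delta_{ij}}{x-y}\,[x,y],
\qquad
\rho_{ij}(x,y)=\begin{cases}(x-y)^{-1}&\text{if }i=j,\\
x-y&\text{if }i=j+1,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Each generator preserves the states on its left and right. It therefore acts
locally on longer paths, and generators placed side by side commute.

\subsection{$\F$ is a 2-functor}

\begin{prop}\label{prop:rep}
These formulas define a $\Q$-linear 2-functor $\F$ from $\Scat$ to matrices of
finite-dimensional vector spaces.
\end{prop}

\begin{proof}
A diagram with a region outside $\Lambda(n,d)$ factors through a 1-morphism
without paths, so it acts as zero. It remains to check (R1)--(R5).

\smallskip\noindent$\bullet$ \emph{Relations} (R1).
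Suppose that we bend a leg of a diagram by attaching a cup or a cap.
By~\eqref{eq:cups}, a cup or cap pointing right leaves the matrix coefficients
unchanged. A left cup multiplies them by the number $w$ of that leg, and a left
cap divides them by it. The cup and cap in a zigzag point the same way, so
their factors cancel. This proves the relations for zigzags and dots.

One rotation of $\psi$ uses only right cups and caps. The other attaches left
cups to the lower legs and left caps to the upper legs. So we must show that
the product of the numbers $w$ of the two strands is the same for $[x,y]$ and
$[y,x]$, where $x\neq y$.

In the middle state of the path $[x,y]$ for $\E_{+i}\E_{+j}$, we have
$y\in A_j$ and $x\in A_{i+1}$. Hence, in~\eqref{eq:w}, the element $y$
contributes to $w(x)$ the factor
\begin{equation}\label{eq:kappa}
\kappa_{ij}(x,y):=(-1)^{\delta_{ij}}\rho_{ji}(y,x)
=\begin{cases}(x-y)^{-1}&\text{if }j=i,\\
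y-x&\text{if }j=i+1,\\ 1&\text{otherwise,}\end{cases}
\end{equation}
and $x$ contributes $\kappa_{ij}(x,y)^{-1}$ to $w(y)$. These two factors
cancel, and the same happens for $[y,x]$. The other elements do not move, so
they contribute the same factors for both paths.

\smallskip\noindent$\bullet$ \emph{Relations} (R2).
We compare with the polynomial representation of~\cite{KL1,R}. In it, each
upward strand carries a variable, and a dot multiplies by that variable.
Consider a crossing with colors $i,j$ and variables $x,y$ at the bottom. If
$i\neq j$, it multiplies by $\rho_{ij}(x,y)$, and the variables follow their
strands. If $i=j$, it acts by
$\partial_{xy}f=(f-f|_{x\leftrightarrow y})/(x-y)$, and the variables stay in
place.

Fix the rightmost state, and send a polynomial $f$ to
$\sum f(x_1,\dots,x_m)[x_1,\dots,x_m]$, summed over all paths. This map is
surjective, by interpolation. It intertwines dots and crossings
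by~\eqref{eq:psi}. The only point to notice is that a path $[x,x]$ at the top
of a crossing requires $i=j+1$, and then its coefficient is zero on both sides
because $\rho_{ij}(x,x)=0$. So it suffices to check (R2) on polynomials.

The relations on two strands are immediate. If the three colors are distinct,
both sides of the braid relation multiply by the same three factors. If they
are all equal, we have the braid relation for divided differences. For the
colors $(i,i,j)$ or $(j,i,i)$, the strand of color $j$ contributes a factor
which is symmetric in the other two variables, and so commutes with their
divided difference. For the colors $(i,j,i)$ and variables $(x,y,z)$, the
difference $\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2$ sends $f$ to
$$\rho_{ji}(y,x)\,\partial_{xz}\bigl(\rho_{ij}(x,y)f\bigr)
-\rho_{ij}(z,y)\,\partial_{xz}\bigl(\rho_{ji}(y,z)f\bigr).$$
By the Leibniz rule this is $(i-j)f$ if $|i-j|=1$, and it is zero if $|i-j|>1$.

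\smallskip\noindent$\bullet$ \emph{Relations} (R3).
Fix a color $i$ and a state $A$ of weight $\lambda$. From now on $a,a'$ denote
elements of $A_i$, and $b,b'$ denote elements of $A_{i+1}$. Put
$$\varphi_+(u)=\frac{\prod_b(b-u)}{\prod_a(u-a)},\qquad
\varphi_-(u)=-\frac1{\varphi_+(u)}.$$
All zeros and poles of these functions are simple, and
\begin{equation}\label{eq:res}
\Res_{a}\varphi_+=w(a),\quad \Res_{b}\varphi_-=w(b)^{-1},\quad
\varphi_-'(a)=-w(a)^{-1},\quad \varphi_+'(b)=-w(b).
\end{equation}
For a rational function $g$, let $\langle g\rangle$ be the coefficient of
$u^{-1}$ in its expansion at infinity. This is the sum of the residues of $g$
at its finite poles.

For $k\geq0$, the bubbles $B^+_k$ and $B^-_k$ act by $\sum_aa^kw(a)$ and
$\sum_bb^kw(b)^{-1}$. By~\eqref{eq:res}, this says that
\begin{equation}\label{eq:bub}
B^\pm_k\ \text{ acts by }\ \langle u^k\varphi_\pm\rangle.
\end{equation}
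The leading terms of $\varphi_+$ and $\varphi_-$ are
$(-1)^{\lambda_{i+1}}u^{-\lb_i}$ and $(-1)^{\lambda_{i+1}-1}u^{\lb_i}$, and
$\varphi_+\varphi_-=-1$. Thus the numbers $\langle u^k\varphi_\pm\rangle$, for
$k\in\Z$, obey all the rules in (R3). This proves (R3) and shows
that~\eqref{eq:bub} also holds for fake bubbles.

\smallskip\noindent$\bullet$ \emph{Relations} (R4).
Let $A$ be the state on the side of the curl. In a curl, the cap kills the
first term of~\eqref{eq:psi}. So the right curl multiplies the path $[b]$ by
$$\sum_a\frac{w(a)}{b-a}=-\Bigl\langle\frac{\varphi_+}{u-b}\Bigr\rangle
=-\sum_{r\geq0}b^r\langle u^{-r-1}\varphi_+\rangle,$$
and the left curl multiplies the path $[a]$ by
$$\sum_b\frac{w(b)^{-1}}{b-a}=\Bigl\langle\frac{\varphi_-}{u-a}\Bigr\rangle
=\sum_{r\geq0}a^r\langle u^{-r-1}\varphi_-\rangle.$$
Here we used $\varphi_+(b)=\varphi_-(a)=0$. By~\eqref{eq:bub}, these are the
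relations (R4).

\smallskip\noindent$\bullet$ \emph{Relations} (R5).
The coefficients of $\sigma$ are those of $\psi$. The coefficients of $\sigma'$
are those of $\psi$, multiplied by the number $w$ of its lower right leg and
divided by that of its upper left leg.

The first term of~\eqref{eq:psi} accounts for the paths with two distinct
values. For $x\neq y$, it gives, by~\eqref{eq:kappa},
$$\sigma[x,y]=\rho_{ji}(y,x)\,[y,x],\qquad
\sigma'[y,x]=\frac{\rho_{ij}(x,y)}{\kappa_{ij}(x,y)\kappa_{ji}(y,x)}\,[x,y]
=\rho_{ji}(y,x)^{-1}[x,y].$$
These maps are mutually inverse, and caps kill such paths. So (R5) holds on
them.

The remaining paths have two equal values, which forces $i=j$. If the outer
state is $A$, the second term of~\eqref{eq:psi} gives
$$\sigma[a,a]=\sum_b\frac{1}{b-a}\,[b,b],\qquad
\sigma'[b,b]=\sum_a\frac{w(a)}{w(b)(b-a)}\,[a,a].$$
Summing residues with~\eqref{eq:res}, and then expanding at infinity, we get
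\begin{align*}
\sum_b\frac{w(b)^{-1}}{(b-a)(b-a')}-\frac{\delta_{aa'}}{w(a)}
&=\Bigl\langle\frac{\varphi_-}{(u-a)(u-a')}\Bigr\rangle
=\sum_{r,r'\geq0}a^r(a')^{r'}\langle u^{-r-r'-2}\varphi_-\rangle,\\
\sum_a\frac{w(a)}{(b-a)(b'-a)}-\delta_{bb'}\,w(b)
&=\Bigl\langle\frac{\varphi_+}{(u-b)(u-b')}\Bigr\rangle
=\sum_{r,r'\geq0}b^r(b')^{r'}\langle u^{-r-r'-2}\varphi_+\rangle.
\end{align*}
The first line, multiplied by $w(a')$, is the coefficient from $[a,a]$ to
$[a',a']$ in the first relation of (R5). The second line, divided by $w(b)$, is
the coefficient from $[b,b]$ to $[b',b']$ in the second relation.
\end{proof}

\section{Endomorphisms modulo lower sequences}\label{sec:hom}

Every signed sequence can be written uniquely as
$\ii=s_1^{m_1}\cdots s_\ell^{m_\ell}$, with $m_k>0$ and $s_k\neq s_{k+1}$. We
call the blocks $s_k^{m_k}$ its \emph{runs}, and $(m_1,\dots,m_\ell)$ its
\emph{shape}.

\begin{defn}
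We write $\jj\prec\ii$ if $\jj$ is shorter than $\ii$, or if the two have the
same length and the shape of $\jj$ is lexicographically larger than that of
$\ii$.
\end{defn}

This is a strict partial order, and each sequence has finitely many sequences
below it.

Fix $\ii$ and $\lambda$. Let $J\subseteq\END(\E_\ii1_\lambda)$ be the span of
the 2-morphisms which factor through some $\E_\jj1_\lambda$ with $\jj\prec\ii$.
It is a homogeneous two-sided ideal. Placing a nilHecke diagram on each run,
and bubbles on the far right, gives a homomorphism of graded algebras
$$\theta\colon R:=\NH_{m_1}\otimes\cdots\otimes\NH_{m_\ell}\otimes\Pi
\to\END(\E_\ii1_\lambda).$$

\begin{lem}\label{lem:runs}
We have $\END(\E_\ii1_\lambda)=\theta(R)+J$.
\end{lem}

\begin{proof}
We use the freedom in Proposition~\ref{prop:span}. For each pairing for
$(\ii,\ii)$, we choose a minimal diagram which lies in $\theta(R)$ or in $J$,
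and which stays there when dots and bubbles are added.

Suppose first that the pairing joins two bottom points. Draw all arcs between
bottom points as semicircles in the lower third of the strip, and all arcs
between top points as semicircles in the upper third. Draw the other strands
vertically in these two thirds, and as straight segments in between. In general
position this diagram is minimal. It factors through a sequence shorter than
$\ii$.

Every other pairing is a permutation from the bottom points to the top points.
If it preserves each run, place minimal permutation diagrams for the runs side
by side. The result lies in $\theta(R)$.

Otherwise, let $s_h^{m_h}$ be the leftmost run which is not preserved, and let
$k=m_1+\dots+m_h$ be its last position. The earlier runs are preserved, so some
strand ends in this run and starts at a position $p>k$. Take the smallest such
$p$. The letter in position $p$ is $s_h$.

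The strands starting at $k+1,\dots,p-1$ cannot end in the $h$th run, by the
choice of $p$. Nor can they end in an earlier run. Hence each of them crosses
the strand starting at $p$. The permutation therefore has a reduced expression
which begins by moving that strand to position $k+1$. The corresponding minimal
diagram factors through a sequence of the same length whose shape begins with
$$(m_1,\dots,m_{h-1},m'),\qquad m'>m_h.$$
That sequence is $\prec\ii$, so the diagram lies in $J$.
\end{proof}

\section{The Grothendieck algebra}\label{sec:groth}

For $\ii=s_1^{m_1}\cdots s_\ell^{m_\ell}$ as above, put
$$\E_{(\ii)}1_\lambda=\E_{s_1}^{(m_1)}\cdots\E_{s_\ell}^{(m_\ell)}1_\lambda.$$
By~\eqref{eq:nh}, $\E_\ii1_\lambda$ is a direct sum of shifts of
$\E_{(\ii)}1_\lambda$, and
\begin{equation}\label{eq:div}
[\E_\ii1_\lambda]=[m_1]!\cdots[m_\ell]!\;[\E_{(\ii)}1_\lambda].
\end{equation}

\begin{lem}\label{lem:surj}
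The classes $[\E_{(\ii)}1_\lambda]$ span $K_0(\ScatD)$ over $\Z[q,q^{-1}]$. In
particular, $\gamma_S$ is surjective.
\end{lem}

\begin{proof}
Let $M$ be their span. We show, by induction along $\prec$, that $M$ contains
the class of every indecomposable summand of $\E_\ii1_\lambda$. Up to shift,
these are the indecomposable summands of $D=\E_{(\ii)}1_\lambda$.

The 1-morphism $D$ is a shift of the image of $\theta(e)$, where
$e=e_{m_1}\otimes\cdots\otimes e_{m_\ell}\otimes1$. By Lemma~\ref{lem:runs},
the graded algebra $\END(D)/(J\cap\END(D))$ is a quotient of
$$eRe\cong\mathrm{Sym}_{m_1}\otimes\cdots\otimes\mathrm{Sym}_{m_\ell}\otimes\Pi.$$
The degree zero part of this ring is $\Q$. Hence $\End(D)/(J\cap\End(D))$ has
dimension at most one.

Write $D=P_1\oplus\cdots\oplus P_r$, with each $P_k$ indecomposable. The
projections onto the $P_k$ are orthogonal idempotents, so at most one of them
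lies outside $J$. If the projection onto $P_k$ lies in $J$, then $P_k$ is a
summand of a finite direct sum of shifts of 1-morphisms $\E_\jj1_\lambda$ with
$\jj\prec\ii$. By the Krull--Schmidt property it is a summand of one of them,
so $[P_k]\in M$ by induction. Thus all but at most one of the $[P_k]$ lie in
$M$. Their sum is $[D]\in M$, so all of them do.

Every indecomposable 1-morphism is a shift of a summand of some
$\E_\ii1_\lambda$, so $M=K_0(\ScatD)$. The last claim follows
from~\eqref{eq:div}.
\end{proof}

\begin{thm}[Mackaay--Sto\v{s}i\'c--Vaz]\label{thm:main}
For all $n\geq2$ and $d\geq1$, the homomorphism
$$\gamma_S\colon\SD\to\KQ(\ScatD)$$
is an isomorphism.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:surj} and~\eqref{eq:dim}, it suffices to show that
$\dim\KQ(\ScatD)\geq\dim S(n,d)$.

The 2-functor $\F$ of Proposition~\ref{prop:rep} extends to $\ScatD$, because
idempotents split in vector spaces. To a 1-morphism $P$ we attach the integer
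matrix
$$\chi(P)=\bigl(\dim\F(P)_{A',A}\bigr)_{A',A},$$
whose rows and columns are indexed by all states. This matrix depends only on
the isomorphism class of $P$. It is additive on direct sums and does not change
under shifts.

Let $v_1,\dots,v_n$ be the standard basis of $\Q^n$. Identify a state $A$ with
the basis vector of $(\Q^n)^{\otimes d}$ whose $x$th factor is $v_k$ for
$x\in A_k$. The Chevalley generator $E_{+i}$ sends $A$ to the sum of all states
obtained by moving one element from $A_{i+1}$ to $A_i$, and $E_{-i}$ does the
opposite. So $\chi(\E_\ii1_\lambda)$, which counts paths, is the matrix of
$E_\ii1_\lambda$ on $(\Q^n)^{\otimes d}$. These matrices span $S(n,d)$.

Each of them is a sum of matrices $\chi(P)$ with $P$ indecomposable. Hence
there are at least $\dim S(n,d)$ indecomposable 1-morphisms, up to isomorphism
and shift. Their classes form a basis of $\KQ(\ScatD)$, which proves the
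inequality.
\end{proof}

\begin{cor}
The map $\gamma_S$ restricts to an isomorphism from the
$\Z[q,q^{-1}]$-subalgebra of $\SD$ generated by the divided powers
$E_{\pm i}^m1_\lambda/[m]!$, for $m\geq0$, onto $K_0(\ScatD)$.
\end{cor}

\begin{proof}
The module $K_0(\ScatD)$ is free, so it embeds into $\KQ(\ScatD)$. It contains
the images of the divided powers by~\eqref{eq:nh}, and it is generated by them
by Lemma~\ref{lem:surj}. Injectivity follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
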